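# Fluorescence lifetime and Stokes shift of weakly localized Frenkel excitons: solution of the kinetic model above the linewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Pauli master equation for Frenkel excitons in a weakly disordered chain, at temperatures well above the absorption linewidth and without assuming thermal equilibrium. For a dipolar ring, which may contain many localization segments, we prove that the fluorescence lifetime and spectrum of each realization are fixed by its oscillator strengths and one scattering rate. Up to logarithms, the lifetime under off-resonance excitation falls as $T^{-5/8}$ when relaxation is the bottleneck, rises as $T^{1/2}$ when relaxation is fast, and never rises faster. A linear temperature law therefore cannot persist above the linewidth. We also prove that the Stokes shift is non-monotonic in an explicit parameter region, through a mechanism that does not involve escape from traps. The lifetime formula is proved for an infinite chain with white-noise disorder as well.

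## I. INTRODUCTION

The fluorescence of a linear J-aggregate results from a competition. Static disorder concentrates the oscillator strength in a few localized band-edge states, which radiate rapidly, while host phonons exchange their population with many dark states. Bednarz, Malyshev and Knoester [1,2] described this by a Pauli master equation with microscopic rates and solved it numerically.

Their simulations gave a decay time that drops with temperature after resonant excitation and grows almost linearly after blue-tail excitation. They concluded that a linear law need not indicate a two-dimensional structure. Related analytical work covers thermalized excitons in a clean wire, whose lifetime grows as $\sqrt T$ [3], and the thermal scattering rate out of the bright states [4]. Fast and slow relaxation were distinguished for homogeneous aggregates in Ref. [5]. Radiative depletion of bright states was found numerically for quantum wells [6].

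References [1,2] also found a non-monotonic Stokes shift. As in quantum wells [7], it was attributed to activated escape from local minima at temperatures below the linewidth. In equilibrium the shift only decreases on heating [8]. We know of no analytical solution of the disordered model out of equilibrium.

The goal of this paper is to give such a solution for weak disorder and temperatures well above the linewidth. We prove that the off-resonance lifetime $\tau$ obeys

$$\frac1\tau\simeq\kappa=\frac1{NZ}\sum_\nu\eta_\nu,\qquad \eta_\nu=\frac{\gamma_\nu\Gamma}{\gamma_\nu+\Gamma},\tag{1}$$

and that state $\nu$ emits with a probability proportional to $\eta_\nu$. Here $\gamma_\nu$ are the radiative rates, and $Z(T)$ and $\Gamma(T)$ are explicit integrals over the clean band. Equation (1) has the form of the strong-collision fall-off formula for unimolecular reactions [9], where it rests on an assumption about the collisions. Here it is derived from the microscopic rates with vanishing relative error, and then evaluated in closed form in both of its limits.

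Section II describes the exciton states, and Sec. III solves the master equation. The spectrum and Stokes shift follow in Sec. IV. Section V treats the decay time, including that of the infinite chain. We conclude in Sec. VI.

## II. DISORDERED FRENKEL EXCITON MODEL

We consider a ring of $N$ molecules with $H=H_0+\sum_nV_n|n\rangle\langle n|$. The $V_n$ are independent centered Gaussians of variance $\sigma^2$. The operator $H_0$ contains the couplings $-J/|n-m|^3$, summed over periodic images. We set $J=\hbar=k_B=1$ and measure energies from the bottom of the clean band. Plane waves with $p\in(2\pi/N)\mathbb Z$ have energies

$$e(p)=2\sum_{r\ge1}\frac{1-\cos pr}{r^3}.\tag{2}$$

All results also hold for nearest-neighbor coupling, where only $r=1$ is kept.

Below, $c$ and $C$ are positive constants. We write $a\simeq b$, $a\ll b$ and $a\asymp b$ when $a/b$ tends to one, tends to zero, or stays between positive constants. Limits of random quantities are in probability.

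The derivative $e'$ is concave on $[0,\pi]$, and $e(p)\simeq p^2\ln(1/p)$ for small $p$ ($p^2$ for nearest neighbors). Hence, for $0<p\le yp\le\pi$,

$$e'(p)\ge cp(\pi-p),\qquad cy^{3/2}\le\frac{e(yp)}{e(p)}\le Cy^2,\qquad \lim_{p\to0}\frac{e(yp)}{e(p)}=y^2 .\tag{3}$$

The real eigenvectors $\varphi_\nu$ have energies $E_\nu$ and oscillator strengths $F_\nu=(\sum_n\varphi_{\nu n})^2$. With $\hat V_p=N^{-1}\sum_nV_ne^{-ipn}$, they satisfy

$$\sum_\nu F_\nu=N,\qquad \sum_\nu F_\nu E_\nu=N\hat V_0,\qquad \sum_\nu F_\nu E_\nu^2=N\sum_p|\hat V_p|^2 .\tag{4}$$

Put $L=\ln N$ and

$$v=2\sigma\sqrt{L/N},\qquad k_c=L^3\left(\sigma\sqrt N+\frac1N\right),\qquad \delta_k=\frac{k_c}{L^{3/2}\min(k,\pi-k)} .\tag{5}$$

We let $N\to\infty$ and $k_c\to0$. For $0<p<\pi$ the $\hat V_p$ are independent complex Gaussians of variance $\sigma^2/N$. Chernoff and union bounds therefore show that the following hold with probability tending to one, and we assume them throughout:

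- (G1) $|\hat V_p|\le v$ for all $p$.
- (G2) $\sum_nV_n^2\le2N\sigma^2$.
- (G3) Every interval $[k,2k]$ with $k_c\le k\le1$ contains at least $cNk$ wave numbers with $|\hat V_p|^2\ge\sigma^2/N$.

Assign to each eigenstate an allowed $k\in[0,\pi]$ for which $e(k)$ is closest to its energy. Call the state *regular* if $k_c\le k\le\pi-k_c$, and an *edge state* otherwise. The localized superradiant states are edge states, and no perturbation theory is applied to them.

**Lemma 1.** Each regular $k$ belongs to exactly two states. Their phases $\theta$ differ by $\pi/2+O(\delta_k)$ modulo $\pi$, and

$$E=e(k)+O(v),\qquad \varphi_n=\sqrt{2/N}\,[\cos(kn+\theta)+O(\delta_k)],\tag{6}$$

$$F=\frac{2N}{e(k)^2}\left[\mathrm{Re}(\hat V_ke^{-i\theta})+O(v\delta_k)\right]^2,\qquad \mathrm{Im}(\hat V_{2k}e^{-2i\theta})=O(v\delta_k).\tag{7}$$

The edge states satisfy, for every $n$,

$$\sum_{\rm edge}\varphi_{\nu n}^2\le Ck_c,\qquad \sum_{\rm edge}F_\nu E_\nu^2\le CN\sigma^2Lk_c .\tag{8}$$

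At the lower edge $|E_\nu|\le Ce(k_c)$, and at the upper edge $E_\nu\asymp1$.

*Proof.* The unitary Fourier coefficients of an eigenvector obey $F=N\hat\varphi_0^2$ and

$$[E-e(p)]\hat\varphi_p=\sum_{p'}\hat V_{p-p'}\hat\varphi_{p'} .\tag{9}$$

The right side is at most $v\|\hat\varphi\|_1$ in modulus. For regular $k$, Eq. (3) gives

$$|E-e(p)|\ge\tfrac12|e(k)-e(p)|\ge c\min(k,\pi-k)\,\big||p|-k\big| .$$

Summing over $p$ yields $\sum_{p\ne\pm k}|\hat\varphi_p|\le C\delta_k\|\hat\varphi\|_1$. As $\delta_k\le L^{-3/2}$, this sum is $O(\delta_k)$, and $\hat\varphi_k=e^{i\theta}/\sqrt2+O(\delta_k)$. Equation (9) at $p=k$ gives the energy and the phase condition. At $p=0$ it gives $F$, since $v/e(k)=O(\delta_k)$.

The same estimates hold for the potential $tV$ with $0\le t\le1$. Since $v$ is much smaller than the level spacing at $k$, no eigenvalue crosses a midpoint between $e(k)$ and a neighboring level. The doublet thus keeps two states, and orthogonality fixes their phase difference.

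Each doublet has weight $(2/N)[1+O(\delta_k)]$ on every site, and it contributes $2N[|\hat V_k|^2+O(v^2\delta_k)]$ to $\sum F E^2$. Also $\sum_k\delta_k\le CNk_c$. Subtracting the doublets from $\sum_\nu\varphi_{\nu n}^2=1$ and from Eq. (4) gives Eq. (8).

Finally, for $E<0$, Eq. (9) requires $1\le v\sum_p[|E|+e(p)]^{-1}\le v(|E|^{-1}+CN|E|^{-1/2})$. This excludes $E\le-k_c^2$. The upper edge is bounded because $\|V\|\le Nv\le k_c$. ∎

There are therefore at most $CNk_c$ edge states. For $k_c\le k'\le1$ we also obtain

$$F_\nu\le\frac{C\sigma^2L}{e(k)^2}\quad(\nu\text{ regular}),\qquad \sum_{\nu:\,k>k'}F_\nu\le\frac{CN\sigma^2Lk'}{e(k')^2},\tag{10}$$

where the sum includes the upper edge. Taking $k'=k_c$ shows that the lower edge carries all but $o(N)$ of the oscillator strength.

## III. INTRABAND RELAXATION MODEL

We use the kinetic model of Ref. [1], with its linear phonon spectral factor:

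$$\dot P_\nu=-\gamma_\nu P_\nu+\sum_\mu(W_{\nu\mu}P_\mu-W_{\mu\nu}P_\nu),\qquad\gamma_\nu=\gamma_0F_\nu,\tag{11}$$

$$W_{\mu\nu}=W_0I_{\mu\nu}R(E_\nu-E_\mu),\qquad I_{\mu\nu}=\sum_n\varphi_{\mu n}^2\varphi_{\nu n}^2,\qquad R(\omega)=\frac{\omega}{1-e^{-\omega/T}} .\tag{12}$$

We keep the terms $\mu=\nu$, which cancel in Eq. (11). With $\omega^+=\max(\omega,0)$, one has $R(\omega)\le T+\omega^+$ and $0<(\ln R)'<1/T$. The two band integrals in Eq. (1) are

$$Z=\int_0^\pi\frac{dk}\pi e^{-e(k)/T},\qquad \Gamma=W_0\int_0^\pi\frac{dk}\pi\frac{e(k)}{e^{e(k)/T}-1}.\tag{13}$$

Define $k_T$ by $e(k_T)=T$. For $T\le1$ we have $Z\asymp k_T$ and $\Gamma\asymp W_0Tk_T$. For $T\ll1$,

$$Z\simeq\frac{k_T}{2\sqrt\pi},\qquad\Gamma\simeq\frac{\zeta(3/2)}{4\sqrt\pi}W_0Tk_T .\tag{14}$$

A regular state typically radiates as fast as it scatters at the energy $E_*=e(k_*)=\sigma\sqrt{\gamma_0/\Gamma}$. Put $k_0=k_c+k_*$. Until Sec. V C we work in the limit

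$$N\to\infty,\qquad \varepsilon=Lk_0/k_T\to0,\qquad T\le1,\qquad\gamma_0\le\Gamma .\tag{15}$$

Up to logarithms, this requires that $T$ exceed $E_*$ and the spacing $N^{-2}$, and that $N$ stay below the localization length $T/\sigma^2$ of thermal excitons. It follows that $T$ exceeds the linewidth $\sigma^{4/3}$. The ring may be much longer than the band-edge localization length $N^*\sim\sigma^{-2/3}$.

Let $\Lambda_\nu=\sum_\mu W_{\mu\nu}$ and $q_\nu=\gamma_\nu/(\gamma_\nu+\Lambda_\nu)$.

**Theorem 1.** An exciton created in state $\nu$ emits before its first scattering with probability $q_\nu$. Otherwise, in the limit (15) and uniformly in $\nu$:

- the emission time is exponentially distributed with the rate $\kappa$ of Eq. (1);
- the emitting state is independent of that time and has the distribution $\eta_\mu/\sum\eta$.

The mean emission time from $\nu$ is $\simeq(1-q_\nu)/\kappa$.

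For the proof, define

$$(Kf)_\nu=\sum_\mu W_{\mu\nu}f_\mu,\qquad A=\Lambda-K,\qquad\Omega_\nu=W_0k_T(T+E_\nu^+).$$

Let $\langle f\rangle$ be the average with the Boltzmann probabilities $\pi_\nu$. Detailed balance gives $\langle Kf\rangle=\langle\Lambda f\rangle$. Call a state *low* if $k\le k_1=\sqrt{k_0k_T}$, and *high* otherwise. Low states have $|E_\nu|\ll T$.

**Lemma 2.** We have $\pi_\nu\simeq e^{-E_\nu/T}/NZ$ and $\Lambda_\nu\ge c\Omega_\nu\ge c'\Gamma$. For low states $\Lambda_\nu\simeq\Gamma$. Componentwise,

$$Kq\le C\varepsilon\Omega,\qquad K(1/\Lambda)\le C\Omega/\Gamma,\qquad K(q|E|)\le C\varepsilon\,e(k_0)\,\Omega .\tag{16}$$

For every real function $f$ of the states,

$$\max f-\min f\le C\max_\nu|(Af)_\nu|/\Omega_\nu .\tag{17}$$

*Proof.* By Lemma 1, the sums defining the partition function and $\Lambda_\nu$ for low $\nu$ are Riemann sums for Eq. (13). The edge states contribute a fraction $O(k_c/k_T)$.

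Let $B$ be the set of states with $k_T/2\le k\le k_T$. It has weight $\asymp k_T$ on every site, so the total rate from any $\nu$ into $B$ is at least $c\Omega_\nu$.

For $f\ge0$, the bound on $R$ and Lemma 1 give

$$(Kf)_\nu\le C\frac{\Omega_\nu}{k_T}\Big(k_c\max_{\rm edge}f+\frac1N\sum_{\rm regular}f_\mu\Big).$$

On regular states, $q\le\min[1,CLE_*^2/e(k)^2]$ and $1/\Lambda\le CT/[\Gamma(T+e(k))]$. On all edge states $q|E|\le Ce(k_c)$; at the upper edge this follows from $\gamma_0\le\Gamma$ and $F\le CN\sigma^2$. Summing with the help of Eq. (3) gives Eq. (16).

For Eq. (17) we use a Doeblin-type argument. Since $k_T\le\pi/3$, Eq. (6) gives $I_{\mu\nu}\ge1/(3N)$ within $B$. Thus $W_{\mu\nu}\ge c\Gamma/|B|$ there, and also $\Lambda_\nu\le C\Gamma$.

Suppose that $|Af|\le a\Omega$. Let $f_+$ be the maximum of $f$, let $f_B$ be its maximum on $B$, and let $\bar f$ be its mean on $B$. Evaluating $Af$ where $f=f_+$ gives $f_+-f_B\le Ca$. Evaluating it at the state in $B$ where $f=f_B$ gives

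$$c\Gamma(f_B-\bar f)-C\Gamma(f_+-f_B)\le Ca\Gamma .$$

Hence $f_+-\bar f\le Ca$. The same argument applies to $-f$. ∎

*Proof of Theorem 1.* By (G3) and Eq. (7), at least $cNk_0$ states have $F\ge c\sigma^2/e(k_0)^2$. As $\gamma_0\sigma^2/e(k_0)^2\le\Gamma$, it follows that $\sum\eta\ge cN\gamma_0\sigma^2k_0/e(k_0)^2$. Comparison with Eq. (10) yields

$$\sum_{\rm high}\gamma_\mu\le CL(k_0/k_1)^2\sum_\mu\eta_\mu=C\varepsilon\sum_\mu\eta_\mu .\tag{18}$$

The weight $\pi_\mu\Lambda_\mu q_\mu$ is $\simeq\eta_\mu/NZ$ on low states and is always at most $C\gamma_\mu/NZ$. Therefore $\langle\Lambda q\rangle\simeq\kappa$, and the normalized weights approach $\eta_\mu/\sum\eta$ in total variation. Moreover $\kappa\simeq\langle Kq\rangle\le C\varepsilon\Gamma$.

For a function $h$ and $0\le s\ll\Gamma$, let $u=(A+\gamma+s)^{-1}h$. Then $u_\nu=\int_0^\infty e^{-st}\sum_\mu h_\mu P_\mu(t)\,dt$ for an exciton that starts in $\nu$. Put

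$$a=\frac h{\Lambda+\gamma+s},\qquad\tilde q=\frac{\gamma+s}{\Lambda+\gamma+s},\qquad w=\frac{Ku}\Lambda .$$

Thus $w_\nu$ is the average of $u$ over the state reached by the first scattering. We have the exact relations

$$u=a+(1-\tilde q)w,\qquad Aw=K(u-w)=K(a-\tilde qw).\tag{19}$$

Averaging the second gives $\langle\Lambda\tilde qw\rangle=\langle\Lambda a\rangle$. Hence $U=\langle\Lambda a\rangle/\langle\Lambda\tilde q\rangle$ lies between the minimum and the maximum of $w$.

Equation (16) gives $K\tilde q\le C(\varepsilon+s/\Gamma)\Omega$. Apply Eq. (17) to $w$ and absorb the small multiple of $\max w-\min w$ that appears on the right. The result is

$$\max_\nu|w_\nu-U|\le C(\varepsilon+s/\Gamma)|U|+C\max_\nu\frac{(K|a|)_\nu}{\Omega_\nu}.\tag{20}$$

First take $h=1$ and $s=0$. Then $U\simeq1/\kappa$, and the last term is $O(1/\Gamma)$. Since $a=(1-q)/\Lambda$, Eq. (19) gives the mean time.

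Next take $h=\gamma f$ with $|f|\le1$, and $s=y\kappa$ with $y\ge0$ fixed. Then $u$ is the expectation of $e^{-st}f$ at emission, and Eq. (20) gives

$$w_\nu=\frac1{1+y}\,\frac{\sum\eta_\mu f_\mu}{\sum\eta_\mu}+o(1).$$

The time before the first scattering is $O(1/\Gamma)\ll1/\kappa$, so this proves the joint law. ∎

## IV. STEADY-STATE FLUORESCENCE SPECTRUM

By *off-resonance* excitation we mean any pump of states with $T\le E_\nu\le2$. For these states $q_\nu\le CLE_*^2/T^2\to0$. By Theorem 1, the steady-state intensity emitted by state $\mu$ is then proportional to $\eta_\mu$. States with $\gamma_\mu\gg\Gamma$ are saturated, because they emit only as fast as phonons refill them.

### A. Line shape in the bottleneck regime

We speak of a *bottleneck* if $k_c\ll k_*$, so that saturation extends beyond the edge states. Let $g$ be a standard real Gaussian, and let $M_p=\mathbb E|g|^p$. In particular, $M_{1/2}=0.8222$ and $M_{3/2}=0.8600$.

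**Theorem 2.** In the bottleneck regime, for bounded continuous $\psi$ and for $\psi(z)=z$,

$$\frac1{N\Gamma k_*}\sum_\mu\eta_\mu\,\psi\!\left(\frac{E_\mu}{E_*}\right)\to\int_0^\infty\frac{dy}\pi\,\psi(y^2)\,\mathbb E\frac{g^2}{g^2+y^4}.\tag{21}$$

The limit is $M_{1/2}/2\sqrt2$ for $\psi=1$, and $M_{3/2}/2\sqrt2$ for $\psi=z$.

*Proof.* Fix a small $\alpha>0$ and consider $\alpha k_*\le k\le k_*/\alpha$. Except with probability $O(1/L)$ for each $k$, we have $|\hat V_{2k}|\ge\sigma/\sqrt{NL}$. Equation (7) then gives $\theta=\theta_k+O(L^{-1/2})$ modulo $\pi/2$, where $\theta_k=\frac12\arg\hat V_{2k}$. Define

$$g_{k1}+ig_{k2}=\sqrt{2N}\,\hat V_ke^{-i\theta_k}/\sigma .$$

Conditional on all Fourier components with larger wave number, $\hat V_k$ is a rotation-invariant Gaussian. The $g_{kj}$ are therefore independent standard Gaussians.

By Eq. (7), the two oscillator strengths are $\sigma^2[g_{kj}+o(1)]^2/e(k)^2$. By Eq. (3), $\eta/\Gamma=g_{kj}^2/(g_{kj}^2+y^4)+o(1)$ in probability, with $y=k/k_*$. Since $Nk_*\to\infty$, the law of large numbers gives the integral over $\alpha\le y\le1/\alpha$.

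States with $k<\alpha k_*$ contribute $O(\alpha)$. For regular $k>k_*/\alpha$, use $\eta\le\gamma_0F$ and $F\le CN(|\hat V_k|^2+v^2\delta_k^2)/e(k)^2$. The last bound has mean at most $C\sigma^2/e(k)^2$, so these states contribute $O(\alpha^{1/2})$ in mean, even for $\psi=z$. By Eq. (8), the upper edge contributes $O(LE_*)\to0$.

Now let $\alpha\to0$. The two special values follow from $\int_0^\infty dy/(1+y^4)=\int_0^\infty y^2dy/(1+y^4)=\pi/2\sqrt2$. ∎

The oscillator strengths thus follow the Porter–Thomas law, as reported for quantum-well excitons [10]. Carrying out the Gaussian average gives a parameter-free line shape in the variable $z=E/E_*>0$:

$$I(z)\propto z^{-1/2}\left[1-\sqrt{\pi/2}\;z\,e^{z^2/2}\,\mathrm{erfc}(z/\sqrt2)\right].\tag{22}$$

### B. Temperature dependence of the Stokes shift

We define the shift $\Delta$ as the mean absorption energy $\hat V_0$ minus the mean emission energy.

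**Theorem 3.** (a) In the bottleneck regime, under off-resonance excitation,

$$\Delta\simeq-\frac{M_{3/2}}{M_{1/2}}E_*=-1.046\,\sigma\sqrt{\gamma_0/\Gamma}.\tag{23}$$

(b) If $\gamma_0N/\Gamma\ll\sigma D(T)$, then for any pump

$$\Delta\simeq\sigma^2D(T),\qquad D(T)=\int_0^\pi\frac{dk}\pi\frac{1-e^{-e(k)/T}}{e(k)}\asymp\frac{k_T}T .\tag{24}$$

*Proof.* The mean emission energy from state $\nu$ is $u_\nu$, with $h=\gamma E$ and $s=0$.

(a) Here $a=qE$ and $U=\langle\Lambda qE\rangle/\langle\Lambda q\rangle$. Theorem 2 and the tail bounds in its proof give $U\simeq E_*M_{3/2}/M_{1/2}$. By Eqs. (16) and (20), $w=U+O(\varepsilon E_*)$. Both the prompt term $q_\nu E_\nu\le CLE_*^2/T$ and $|\hat V_0|\le v$ are $o(E_*)$.

(b) We have $Au=\gamma(E-u)$. Hence $E_{\rm eq}=\langle\gamma E\rangle/\langle\gamma\rangle$ is a weighted average of $u$. Equation (4) and (G2) give $F_\nu\le N$, $F_\nu|E_\nu|\le\sqrt2N\sigma$ and $|E_{\rm eq}|\le C\sigma$. Equation (17) then yields

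$$|u_\nu-E_{\rm eq}|\le C\sigma\gamma_0N/\Gamma\ll\sigma^2D .$$

With $E'=E-\hat V_0$, Eq. (4) also gives

$$\hat V_0-E_{\rm eq}=\frac{\sum F E'(1-e^{-E'/T})}{\sum Fe^{-E'/T}} .$$

The denominator is $\simeq N$. By Eq. (8), the edge states contribute at most $CN\sigma^2Lk_c/T\ll N\sigma^2D$ to the numerator. A regular doublet contributes

$$2N\left[|\hat V_k|^2+O(v^2\delta_k)\right]\frac{1-e^{-e(k)/T}}{e(k)}\,[1+o(1)].$$

Since $Nk_T\to\infty$, the law of large numbers gives Eq. (24). ∎

The shift (23) is negative and increases with temperature, as $-T^{-3/4}$. The shift (24) is positive and decreases, as $T^{-1/2}$. These powers, like those below, refer to $T\ll1$ and carry logarithmic corrections for dipolar coupling. Both regimes occur in one and the same aggregate.

**Corollary.** Let $N\simeq\sigma^{-a}$ and $W_0/\gamma_0=\sigma^{-b}$, with

$$\tfrac23<a<\tfrac89,\qquad 1+a<b<5-\tfrac72a,\tag{25}$$

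and pump states with $1\le E_\nu\le2$. As $\sigma\to0$, there are temperatures $T_1<T_2<T_3\ll1$ such that, with probability tending to one,

$$\Delta(T_1)<0<\Delta(T_3)<\Delta(T_2).$$

*Proof.* Put $T=\sigma^\vartheta$. Up to logarithms, $e(k_c)=\sigma^{2-a}$ and $E_*=\sigma^{1+b/2-3\vartheta/4}$. Thus $E_*$ is of order $T$ at $\vartheta_1=(4+2b)/7$, and Eq. (25) gives $1<\vartheta_1<2-a$.

For $\vartheta$ slightly below $\vartheta_1$, both Eq. (15) and $k_c\ll k_*$ hold, so part (a) applies. Equation (15) continues to hold at higher temperatures. Part (b) applies for $0<\vartheta<b-1-a$, and we choose $T_2\ll T_3$ in this range. ∎

An example is $a=3/4$, $b=2$. Since $a>2/3$, the ring contains many localization segments. The mechanism differs from the trap escape of Refs. [1,2,7]. At $T_1$, saturation of the brightest states shifts the emission to the blue. Heating refills these states faster and restores the equilibrium red shift, which then decays.

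## V. FLUORESCENCE DECAY TIME

Two definitions of the decay time are in use: the mean emission time $\tau$ [2], and the time $\tau_e$ in which $I(t)=\sum\gamma_\nu P_\nu(t)$ falls to $1/e$ of its peak [1].

### A. Broadband resonance excitation

**Theorem 4.** For $P_\nu(0)=F_\nu/N$, uniformly in $t\ge0$,

$$\frac{I(t)}{I(0)}=e^{-\Gamma t}\,\frac{\sum F_\nu^2e^{-\gamma_\nu t}}{\sum F_\nu^2}+o(1).\tag{26}$$

Thus $\tau_e\le[1+o(1)]/\Gamma$, and $\tau_e\simeq1/\Gamma$ if $\gamma_0N\ll\Gamma$. In contrast, $\tau\simeq Z/\gamma_0$, independently of $W_0$.

*Proof.* At most $CNk_c$ edge states carry nearly all the oscillator strength, so $\|F\|_2\ge c\sqrt{N/k_c}\ge c/k_c$. Equation (10) gives $\sum_{\rm high}F\le Ck_c^2/k_1^3\ll\|F\|_2$. Population that starts in high states therefore contributes $o(I(0))$ at all times.

Conjugation with $\pi^{1/2}$ turns the operator in Eq. (11) into minus the positive symmetric matrix $\Lambda+\gamma-\tilde K$, where

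$$\tilde K_{\mu\nu}=W_0I_{\mu\nu}\frac{\omega/2}{\sinh(\omega/2T)},\qquad\omega=E_\nu-E_\mu .$$

Restrict $\nu$ to low states. By Lemma 1, the column sums are at most $C\Gamma$ and the row sums are at most $CW_0Tk_1$. The Schur test bounds the norm of this block by $C\Gamma\sqrt{k_1/k_T}\ll\Gamma$.

By Duhamel's formula, dropping $\tilde K$ changes the evolution of a vector supported on low states by $o(1)$ times its norm, uniformly in $t$. The factors $e^{-E_\nu/2T}$ are bounded and tend to one on low states, which proves Eq. (26).

Finally, Theorem 1 and Eq. (18) give $\tau\simeq\sum F_\nu(1-q_\nu)/N\kappa\simeq\sum\eta_\nu/(\gamma_0N\kappa)=Z/\gamma_0$. ∎

For fast relaxation, $\tau_e$ therefore measures intraband scattering and falls as $T^{-3/2}$, which confirms the interpretation in Ref. [1]. The mean emission time of the same signal rises as $T^{1/2}$.

### B. Off-resonance excitation

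**Theorem 5.** Under off-resonance excitation, $\tau\simeq1/\kappa$. For any two temperatures $T_1<T_2$ that satisfy Eq. (15),

$$\frac{\tau(T_2)}{\tau(T_1)}\le[1+o(1)]\,\frac{Z(T_2)}{Z(T_1)} .\tag{27}$$

Moreover,

$$\tau\simeq\frac Z{\gamma_0}\quad(\gamma_0N\ll\Gamma),\qquad\qquad \tau\simeq\frac{2\sqrt2}{M_{1/2}}\frac Z{\Gamma k_*}\quad(k_c\ll k_*).\tag{28}$$

*Proof.* The first statement is Theorem 1 with $q_\nu\to0$. Each $\eta_\nu$ increases with $\Gamma$, and $\Gamma$ increases with $T$, which gives Eq. (27). The two limits follow from $\sum F_\nu=N$ and from Theorem 2. ∎

For a fixed ratio $T_2/T_1$ and $T_2\ll1$, the right side of Eq. (27) tends to $\sqrt{T_2/T_1}$, for either type of coupling. No choice of $\sigma$ and $W_0$ within Eq. (15) can produce a linear law.

For nearest-neighbor coupling and $T\ll J$, Eqs. (14) and (28) give the bottleneck lifetime

$$\tau\simeq2.05\;W_0^{-3/4}\gamma_0^{-1/4}\,(J/\sigma)^{1/2}(J/T)^{5/8}.\tag{29}$$

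In the region (25), the lifetime first falls and then rises on heating, so it has a minimum.

### C. Infinite chain

We now show that Eq. (1) does not depend on the restriction on $N$. We use the standard continuum model of weak disorder [11]: $H=-d^2/dx^2+V(x)$ on the whole line, with unit white noise $V$. Lengths and energies are in units of $N^*$ and $J/N^{*2}$.

Site sums become integrals, $e(k)=k^2$, and the integrals (13) extend to infinity. We keep the symbols $\gamma_0$ and $W_0$ for the rescaled constants. Let $m_\nu=\int_0^1\varphi_\nu^2\,dx$, and let $[f]=\mathbb E\sum_\nu m_\nu f_\nu$ denote the sum per unit length. We use three known facts.

1. The spectrum is almost surely pure point, with exponentially decaying eigenfunctions [12]. Bessel's inequality on long intervals and Fatou's lemma then give $[F]\le1$.

2. For $G_t=e^{-tH}(0,0)$, the Feynman–Kac formula [12,13] gives
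$$\mathbb E\big(\sqrt{4\pi t}\,G_t\big)^n=\mathbb E\exp\Big(\tfrac12t^{3/2}\|\ell_1+\dots+\ell_n\|_2^2\Big).\tag{30}$$
The $\ell_i$ are local times of independent unit-time Brownian bridges, and $\|\ell_i\|_2^2$ has all exponential moments. So $G_t$ is square integrable, and $\sqrt{4\pi t}\,G_t\to1$ in mean square as $t\to0$. By the continuity theorem for Laplace transforms, the local density of states on the energy scale $T\to\infty$ converges in probability to the clean one.

3. Let the potential be the derivative of a continuous function. On a fixed interval, every real solution at energy $k^2$ is then a multiple of $\cos(kx+\theta)+o(1)$, uniformly as $k\to\infty$ [14].

**Theorem 6.** Draw the disorder and the initial state with the thermal weight $m_\nu b_\nu$, where $b_\nu=e^{-E_\nu/T}$. Let $T\to\infty$ with $r=\gamma_0/\Gamma$ fixed. The emission time is then asymptotically exponential, with rate

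$$\kappa=\frac{\gamma_0}{Z}\left[\frac F{1+rF}\right],\qquad Z=\sqrt{T/4\pi}.\tag{31}$$

*Proof.* Choose the unit of time so that $\Gamma=1$, whence $W_0\asymp T^{-3/2}$. Put $Q=rF/(1+rF)$ and $s=y/Z$, with $y>0$ fixed. Let $S_{\nu\mu}=b_\nu R(E_\nu-E_\mu)$, which is symmetric and at most $T\sqrt{b_\nu b_\mu}$. By fact 2, $[b]\simeq Z$ and $[b\Lambda]<\infty$, so the jump process is well defined.

Let $u_\nu$ be one minus the expectation of $e^{-st}$ at emission, starting from $\nu$. It solves $(A+\gamma+s)u=s$. Among bounded translation-covariant functions, it therefore minimizes

$$\mathcal F(f)=\frac{W_0}2\,\mathbb E\!\int_0^1\!dx\sum_{\nu\mu}\varphi_\nu^2\varphi_\mu^2S_{\nu\mu}(f_\nu-f_\mu)^2+r[bFf^2]+s[b(1-f)^2].\tag{32}$$

The minimum is $s[b(1-u)]$. It suffices to show that it tends to

$$\min_a\{a^2[Q]+y(1-a)^2\}=\frac{y[Q]}{y+[Q]} .$$

*Upper bound.* Take $f=a(1-p)$, with $p=1$ for $E<-M$, $p=Q$ for $|E|\le M$, and $p=0$ for $E>M$. Use $(p_\nu-p_\mu)^2\le p_\nu^2+p_\mu^2$.

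By fact 2, $W_0\sum_\mu\varphi_\mu(0)^2S_{\nu\mu}\to1$ for each $\nu$. The integrand of the first term is bounded by $C_MG_1G_{1/2T}/\sqrt T$, which is uniformly integrable. Hence

$$\limsup\mathcal F(f)\le a^2[p^2+rF(1-p)^2]+y(1-a)^2 .$$

As $M\to\infty$, the bracket tends to $[Q]$, because $[F]<\infty$.

*Lower bound.* Fix a small $\alpha>0$, and let $B$ contain the states with $\alpha T\le E\le T/\alpha$. Let $h_0\in[0,1]$ be the mean of $u$ over $B$ with weights $m_\mu$.

By fact 3, $\int_0^1\varphi_\mu^2\varphi_{\mu'}^2\ge m_\mu m_{\mu'}/3$ within $B$ for large $T$. Since $\mathcal F(u)$ is bounded, the pairs within $B$ force

$$\sum_Bm_\mu(u_\mu-h_0)^2=O(1)$$

in probability. On the other hand $\sum_Bm_\mu\asymp\sqrt T$. We may therefore replace $u$ by $h_0$ in normalized sums over $B$.

For fixed $\nu$ and $\mu\in B$, fact 3 and the Riemann–Lebesgue lemma give $\int_0^1\varphi_\nu^2\varphi_\mu^2\simeq m_\nu m_\mu$. The pairs that join $\nu$ to $B$, together with the radiative term of $\nu$, thus contribute at least

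$$\beta m_\nu\{(u_\nu-h_0)^2+rF_\nu u_\nu^2\}-o(1)\ge\beta m_\nu Q_\nu h_0^2-o(1).$$

Here $\beta<1$ is a constant that tends to one as $\alpha\to0$. Likewise, the last term of Eq. (32) contributes at least $\beta y(1-h_0)^2-o(1)$.

Put $X_0=\sum_{|E_\nu|\le M}m_\nu Q_\nu$, which is integrable and independent of $T$. All terms of Eq. (32) are non-negative, so the errors may be truncated at $X_0+y$ before averaging. This gives

$$\mathcal F(u)\ge\beta\,\mathbb E\{X_0h_0^2+y(1-h_0)^2\}-o(1).$$

Define $X_j$ and $h_j$ in the same way on the interval $[j,j+1]$. By fact 3, $h_j-h_0\to0$ for each fixed $j$. Stationarity then gives

$$\mathbb EX_0h_0^2=\mathbb EX_jh_j^2=\mathbb EX_jh_0^2+o(1).$$

Averaging over $j\le n$ and letting $n\to\infty$ after $T$, the ergodic theorem replaces $X_j$ by $\mathbb EX_0$. Hence

$$\liminf\mathcal F(u)\ge\beta\min_a\{a^2\,\mathbb EX_0+y(1-a)^2\}.$$

Finally, let $\alpha\to0$ and $M\to\infty$. ∎

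For given $W_0$ and $\gamma_0$, one has $r\propto T^{-3/2}$, and the bracket in Eq. (31) decreases with $r$. The lifetime $1/\kappa$ of the infinite chain therefore also grows no faster than $\sqrt T$.

## VI. SUMMARY AND CONCLUDING REMARKS

We have solved the kinetic model of Ref. [1] for weak disorder at temperatures well above the linewidth. Equation (1) describes the entire crossover from a relaxation bottleneck to equilibrium. It gives the line shape (22), a lifetime with a minimum, and a Stokes shift that changes sign and passes through a maximum. It also shows that the nearly linear growth of the lifetime reported in Refs. [1,2] cannot continue far above the linewidth. There, the slope of $\ln\tau$ against $\ln T$ is at most $1/2$ for $T\ll J$, in the finite ring and in the infinite chain.

The results are asymptotic and have definite limits. They do not cover temperatures at or below the linewidth, where the trap-escape anomaly of Ref. [1] occurs, and we claim no numerical accuracy for the parameters simulated there. Our Stokes shift refers to first moments rather than peak positions. The closed bottleneck formulas and Theorem 3 are proved for the ring only; for the infinite chain we have proved Eq. (31), with a thermal initial state.

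Finally, we have taken the Pauli equation as given. It ignores the loss of coherence that sets in when $\Gamma$ exceeds the local level spacing [4]. Our conditions involve $W_0$ only through $W_0/\gamma_0$, so they are compatible with arbitrarily weak phonon coupling.
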